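\documentclass[pre,twocolumn]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}
\title{Sharp finite-size bounds for thermal equilibrium with the Gibbs entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bodies in thermal contact have equal Gibbs temperatures on average. We bound the fluctuations that this identity leaves open. For $n$ bodies of any size with nonnegative Gibbs heat capacities, the sum of the Gibbs entropies falls short of its equal-temperature maximum by an amount that is dominated by a Gamma$(n-1)$ variable. A two-body contact therefore lowers this sum by at most $k_B$ on average, even under population inversion, and heat flow from cold to hot has a universal exponential tail. The bounds are optimal, and the condition on the heat capacities cannot be dropped.
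\end{abstract}

\maketitle

Frenkel and Warren (FW) argue that the Gibbs entropy fails two basic tests: the total entropy should be maximal in equilibrium, and heat should not flow from cold to hot~\cite{FW}. Dunkel and Hilbert (DH) answered with the equipartition theorem, by which weakly coupled bodies of any size have equal Gibbs temperatures \emph{on average}~\cite{DH,DHreply}. Hilbert, H\"anggi and Dunkel added that the Gibbs entropy of a compound is at least the sum of the initial entropies of its parts~\cite{HHD}. Neither statement says how the energy is typically shared, or what entropies the bodies have once they are separated again. On these points there are counterexamples. The sum of the Gibbs entropies can decrease~\cite{SW,SS}, and heat can flow against the Gibbs temperature difference~\cite{HHD,SW}. Ding has recently shown that no assignment of temperatures to finite bodies predicts the sign of every mean heat transfer~\cite{Ding}. What remains to be determined is how large the violations can be. We give optimal bounds that depend only on the number of bodies.

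\paragraph*{Definitions.}
We set $k_B=1$ and consider $n\ge2$ bodies with Hamiltonians $H_i\ge0$. Each integrated density of states $\Omega_i(E)=\Tr\Theta(E-H_i)$ is assumed to be finite, absolutely continuous, zero at $E=0$ and positive for $E>0$. The density of states (DOS) is $\omega_i=\Omega_i'$, and the Gibbs entropy and temperature are
\begin{equation}
S_i=\ln\Omega_i,\qquad T_i=1/S_i'=\Omega_i/\omega_i ,
\end{equation}
with left derivatives at kinks. The top of the spectrum, $M_i\le\infty$, is the energy at which $\Omega_i$ stops growing.

Like FW and DH, we describe equilibrium at weak coupling by the microcanonical ensemble. At total energy $0<E<\sum_iM_i$, the energies of the bodies then have the distribution
\begin{equation}\label{e:mce}
\frac{1}{\omega(E)}\,\delta\Big(E-\sum_iE_i\Big)\prod_i\omega_i(E_i)\,dE_i ,
\end{equation}
where $\omega=\omega_1*\cdots*\omega_n$. Probabilities $P$ and averages $\lan\cdot\ran$ refer to Eq.~\eqref{e:mce}. On separation, each body keeps the energy it has at that moment. With $T_G$ the Gibbs temperature of the compound, the result of Refs.~\cite{DHreply,HHD} reads
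\begin{equation}\label{e:mean}
\lan T_i(E_i)\ran=T_G .
\end{equation}

We call a body \emph{stable} if $S_i$ is concave. Equivalently, $T_i$ is nondecreasing, so that the Gibbs heat capacity is nonnegative. By Pr\'ekopa's theorem that marginals of log-concave functions are log-concave~\cite{Prekopa}, every body with a convex Hamiltonian is stable. So is every body with a concave Boltzmann entropy $\ln\omega_i$, including those with bounded spectrum and negative Boltzmann temperatures. All power laws $\Omega_i\propto E^a$, $a>0$, are stable as well.

We call a body \emph{kinetic} if $H_i=K_i(p)+V_i(q)$, where $K_i$ is a positive definite quadratic form in $f_i\ge2$ momenta and the potential $V_i\ge0$ is arbitrary.

Our main object is the \emph{entropy deficit}
\begin{equation}
D=\sigma^*-\sum_iS_i(E_i),\quad
\sigma^*=\max_{\sum_i x_i=E}\ \sum_iS_i(x_i).
\end{equation}
The maximum is attained, because $S_i\to-\infty$ at zero energy. Fix a maximizer $(E_1^*,\dots,E_n^*)$. For stable bodies there is a Lagrange multiplier $1/T^*\ge0$ such that
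\begin{equation}\label{e:lagrange}
S_i(x)\le S_i(E_i^*)+(x-E_i^*)/T^*
\end{equation}
for all $i$ and $x>0$. It cannot vanish, since that would force $E_i^*\ge M_i$ for all $i$. Hence $T^*<\infty$ and $E_i^*\le M_i$. Moreover, $T_i\le T^*$ below $E_i^*$ and $T_i\ge T^*$ above it, with $T_i(E_i^*)=T^*$ unless $S_i$ has a kink there. Thus $D$ measures the distance from the partition with equal Gibbs temperatures. Finally,
\begin{equation}
G_m(d)=e^{-d}\sum_{k=0}^{m-1}\frac{d^k}{k!}
\end{equation}
denotes the tail probability of a Gamma$(m)$ variable, that is, of a sum of $m$ independent unit exponentials.

\paragraph*{Rigorous facts.}
The following statements hold for bodies of any size and at every admissible energy.
\begin{itemize}
\item[R1:\;] For stable bodies, the law of $D$ consists of a possible atom at $0$ and a density $d^{\,n-2}e^{-d}h(d)$ with $h$ nonincreasing. In particular, for all $d\ge0$,
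\begin{equation}\label{e:main}
P(D>d)\le G_{n-1}(d),\qquad \lan D\ran\le n-1 .
\end{equation}

\item[R2:\;] Let stable bodies with initial energies $E_i^0$ and temperatures $T_i^0$ be equilibrated and then separated. Let $Q_i=E_i-E_i^0$, and let $\Delta S$ be the change of $\sum_iS_i$. Then
\begin{equation}\label{e:chain}
-\sum_i Q_i/T_i^0\;\le\;-\Delta S\;\le\;D ,
\end{equation}
so all three quantities obey the bounds~\eqref{e:main}. For two bodies, $\lan\Delta S\ran\ge-1$. If their initial temperatures are $T_h>T_c$, the heat $Q$ gained by the hotter one satisfies, for all $q\ge0$,
\begin{equation}\label{e:heat}
P(Q>q)\le e^{-q\,(1/T_c-1/T_h)} .
\end{equation}

\item[R3:\;] The bounds in R1 and R2 are optimal for all $n$, $d$ and $q$. Stability is also necessary, in the following sense. If $\Omega_1$ is $C^2$ near an energy at which $\omega_1>0$ and $T_1'<0$, then there are a stable partner and initial energies such that $P(-\Delta S>d)>e^{-d}$ for all $d>0$. Over all unstable bodies, $\lan-\Delta S\ran$ is unbounded.

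\item[R4:\;] For stable kinetic bodies, every realization obeys
\begin{equation}\label{e:temp}
\sum_i\frac{f_i}{2}\Big(\frac{T_i}{T^*}-1-\ln\frac{T_i}{T^*}\Big)\le D ,
\end{equation}
where $T_i=T_i(E_i)$. The left side therefore obeys the bounds~\eqref{e:main} too.

\item[R5:\;] For kinetic bodies, stable or not, let $\Phi$ be continuous, convex and positively homogeneous of degree one on $[0,\infty)^n$. Then
\begin{equation}\label{e:ideal}
\lan\Phi(T_1,\dots,T_n)\ran\le\lan\Phi(T_1,\dots,T_n)\ran_{\rm id},
\end{equation}
where the right side refers to ideal gases with the same $f_i$ and the same $T_G$. For two bodies this implies
\begin{equation}\label{e:diff}
\lan|T_1-T_2|\ran\le T_G\sqrt{2/f_1+2/f_2}.
\end{equation}

\item[R6:\;] Let two quantum bodies have levels in $\{0,1,2,\dots\}$, in units of a common spacing. Let $\Omega_i(k)\ge1$ count the states with energy at most $k$, and define $D$ by maximizing over integer partitions of $E$. If both sequences $\ln\Omega_i(k)$ are concave, then in the microcanonical state at any total energy $E$ in the joint spectrum,
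\begin{equation}\label{e:quantum}
\lan D\ran\le1,\qquad P(D\ge d)\le2e^{-d}.
\end{equation}
\end{itemize}

R1 is the central result. It upgrades the equality of mean temperatures to a bound on the whole distribution of the energy partition. R5 needs no stability assumption and contains Eq.~\eqref{e:mean} for kinetic bodies as the case $\Phi=\pm T_i$.

The closest mathematical precedent for R1 is the concentration of information for log-concave densities~\cite{BM,FMW}. If $g$ is such a density on $\mathbb R^m$, the mean of $\ln(\max g/g)$ is at most $m$. This bounds the deficit of the \emph{Boltzmann} entropy when all $\omega_i$ are log-concave. It does not give R1, because the density~\eqref{e:mce} is proportional to $e^{-D}/\prod_iT_i$, and the factors $1/T_i$ need be neither bounded nor log-concave. We borrow from that theory the standard device of integrating along rays from the maximum~\cite{KM}. The new step is to use two rays in entropy space, one for the bodies that gain energy and one for those that lose it, and to match them on the energy shell.

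\paragraph*{Proof of R1.}
With probability one, $0<E_i<M_i$ and $E_i\ne E_i^*$ for all $i$. We split the energy shell into sectors according to the sets
\[
I=\{i:E_i>E_i^*\},\qquad J=\{j:E_j<E_j^*\}.
\]
Their sizes satisfy $n_+,n_-\ge1$ and $n_++n_-=n$. Fix a sector of positive probability.

On $(0,M_i)$ the function $S_i$ is strictly increasing, and
\begin{equation}
\omega_i\,dE_i=e^{S_i}dS_i,\qquad dE_i=T_i\,dS_i .
\end{equation}
We use the entropies as coordinates and write
\begin{subequations}
\begin{align}
S_i(E_i)&=S_i(E_i^*)+r\,\theta_i, & i&\in I,\\
S_j(E_j)&=S_j(E_j^*)-\rho\,\phi_j, & j&\in J .
\end{align}
\end{subequations}
Here $r,\rho>0$, and $\theta$ and $\phi$ each have positive entries that sum to one. Then $D=\rho-r$, and
\begin{equation}\label{e:polar}
\prod_i\omega_i\,dE_i=e^{\sigma^*-D}\,r^{n_+-1}\rho^{n_--1}\,dr\,d\rho\,d\theta\,d\phi .
\end{equation}
If a group contains only one body, its angular integral is absent.

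For fixed $\theta$ and $\phi$, let $U_+(r)$ be the energy gained by the bodies in $I$, and let $U_-(\rho)$ be the energy lost by those in $J$. Both vanish at zero, and their slopes are
\begin{equation}
\tau_+=U_+'=\sum_{i\in I}\theta_iT_i,\qquad
\tau_-=U_-'=\sum_{j\in J}\phi_jT_j .
\end{equation}
By stability, $\tau_+$ is nondecreasing in $r$ and $\tau_-$ is nonincreasing in $\rho$, with $0<\tau_-\le T^*\le\tau_+$.

Energy conservation requires $U_+(r)=U_-(\rho)=:U$. This defines a path, parametrized by $U$ in an interval that starts at $0$. The inverse function $r(U)$ is concave and increasing, and $\rho(U)$ is convex and increasing. Changing variables from $r$ and $\rho$ to $U_+$ and $U_-$ in Eq.~\eqref{e:polar}, we find that Eq.~\eqref{e:mce} takes the form
\begin{equation}\label{e:path}
\frac{e^{\sigma^*}}{\omega(E)}\;e^{-D}\,r^{n_+-1}\rho^{n_--1}\,\frac{dU}{\tau_+\tau_-}\,d\theta\,d\phi
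\end{equation}
in the given sector. Kinks cause no difficulty here. The maps $U_\pm$ and their inverses are locally Lipschitz, and the slopes are needed only for almost every $U$.

Along a path, $D(U)=\rho(U)-r(U)$ is convex, vanishes at $U=0$, and has derivative $1/\tau_--1/\tau_+\ge0$. An initial segment on which $D=0$ contributes only to the atom at $0$. On the rest of the path $D$ is strictly increasing, and
\begin{equation}\label{e:key}
\frac{dU}{\tau_+\tau_-}=\frac{dD}{\tau_+-\tau_-}.
\end{equation}
Using $\rho=D+r$, we see that the path contributes to the density of $D$ a constant times $D^{n-2}e^{-D}h_{\theta\phi}(D)$, where
\begin{equation}
h_{\theta\phi}=\frac{(r/D)^{n_+-1}\,(1+r/D)^{n_--1}}{\tau_+-\tau_-}.
\end{equation}

Now $r/U$ is nonincreasing by concavity, and $D/U$ is nondecreasing by convexity. Hence $r/D$ is nonincreasing along the path. Since $\tau_+-\tau_-$ is nondecreasing, $h_{\theta\phi}$ is a nonincreasing function of $D$. It remains so if we set it to zero beyond the end of the path. Integrating over $\theta$ and $\phi$ and summing over sectors proves the first assertion.

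To deduce Eq.~\eqref{e:main}, write the density of $D$ as $\tilde h$ times the Gamma$(n-1)$ density, with $\tilde h$ nonincreasing. If $\tilde h(d)\le1$, integration over $(d,\infty)$ gives $P(D>d)\le G_{n-1}(d)$. If $\tilde h(d)>1$, integration over $(0,d)$ gives $P(D\le d)\ge1-G_{n-1}(d)$, which is the same bound. Integrating it over $d$ yields $\lan D\ran\le n-1$.

\paragraph*{Proof of R2.}
The initial entropy sum is at most $\sigma^*$, so $-\Delta S\le D$. Concavity gives $S_i(E_i)-S_i(E_i^0)\le Q_i/T_i^0$. This proves Eq.~\eqref{e:chain}. For two bodies its left side equals $Q\,(1/T_c-1/T_h)$, and $G_1(d)=e^{-d}$ gives Eq.~\eqref{e:heat}.

The bounds do not depend on the initial energies, so they can be iterated by conditioning on the past. In a sequence of contacts among $n_1,\dots,n_\ell$ stable bodies, the total entropy loss exceeds $d$ with probability at most $G_m(d)$, where $m=\sum_k(n_k-1)$.

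\paragraph*{Proof of R3.}
For optimality, take $0<b<b'$. Let $\omega_1(x)=be^{bx}$ for $x>0$. For $j\ge2$, let $\omega_j(x)=b'e^{b'x}$ on $(0,M]$ and $\omega_j=0$ above $M$. These bodies are stable~\footnote{Any such $\Omega$ is realized by one degree of freedom with $H=\Omega^{-1}[\pi(p^2+q^2)]$, on the plane or on a disc of area $\Omega(M)$.}. Start each of them at energy $M$. By Eq.~\eqref{e:mce}, the losses $Y_j=M-E_j$, $j\ge2$, are independent, with densities proportional to $e^{-(b'-b)y}$ on $(0,M)$. As $M\to\infty$, we have $1/T_1^0\to b$ and $1/T_j^0\to b'$. Therefore
\[
-\sum_iQ_i/T_i^0=(1/T_2^0-1/T_1^0)\sum_{j\ge2}Y_j
\]
converges to a Gamma$(n-1)$ variable, in law and in mean. By Eqs.~\eqref{e:main} and~\eqref{e:chain}, so do $-\Delta S$ and $D$. All bounds in R1 and R2 thus become equalities in the limit.

Bounded spectra are not needed to saturate R1. If $\Omega_i\propto E^a$ for all $i$, the fractions $E_i/E$ are Dirichlet distributed, and
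\begin{equation}
\lan D\ran=na\,[\psi(na)-\psi(a)-\ln n],
\end{equation}
with $\psi$ the digamma function. This tends to $n-1$ as $a\to0$. For $a\to\infty$ it tends to $(n-1)/2$, the value given by Einstein's Gaussian fluctuation theory~\cite{Einstein}.

For necessity, choose an interval $[E_0,E_0+\delta]$ on which $\omega_1>0$ and $T_1'\le-\kappa<0$. Take the stable partner $\Omega_2(x)=\min(x,\delta)^m$, and the initial energies $E_0$ and $\delta$. After contact, $E_1=E_0+y$ with $0<y<\delta$, and $T_2=(\delta-y)/m$. For large $m$, the difference
\[
\tau(y)=T_1(E_0+y)-(\delta-y)/m
\]
is positive and strictly decreasing. The entropy sum then decreases with $y$. It cannot exceed its initial value for $E_1<E_0$ either, because $S_2$ is constant there. Thus $D=-\Delta S$, and $D$ grows from $0$ to $\infty$ with
\begin{equation}\label{e:ode}
\frac{dD}{dy}=\frac{\tau}{T_1T_2}=\frac{\tau}{T_2(T_2+\tau)} .
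\end{equation}
The weight~\eqref{e:mce} is proportional to $e^{-D}dy/(T_1T_2)=e^{-D}dD/\tau$. Since $1/\tau$ is strictly increasing, the comparison at the end of the proof of R1 is reversed, and $P(D>d)>e^{-d}$ for all $d>0$.

To make the mean loss large, keep the partner and prescribe $\tau=\max(e^{-D},e^{-L})$ with $L>0$. Solve Eq.~\eqref{e:ode} with $D(0)=0$, and define body~1 on the interval by $T_1=T_2+\tau$. As $\int dy/T_2$ diverges, $D$ again runs from $0$ to $\infty$. Its density is proportional to $\min(1,e^{L-d})$, so $\lan-\Delta S\ran>L/2$.

\paragraph*{Proofs of R4 and R5.}
Put $a_i=f_i/2\ge1$. Integrating out the momenta of a kinetic body gives
\begin{equation}\label{e:kin}
\Omega_i(x)\propto\int dq\,\max[x-V_i(q),0]^{a_i}.
\end{equation}
By Minkowski's inequality, $F=\Omega_i^{1/a_i}$ is convex. For $x<y$ we thus have $F(y)\le F(x)+F'(y)(y-x)$ and $F'(x)\le F'(y)$. Since $T_i=F/(a_iF')$, it follows that
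\[
T_i(y)\le T_i(x)+(y-x)/a_i .
\]
If the body is also stable, $T_i$ is therefore Lipschitz with $0\le T_i'\le1/a_i$, and $T_i(E_i^*)=T^*$. Using $\sum_i(E_i-E_i^*)=0$, we obtain
\begin{align*}
D&=\sum_i\int_{E_i^*}^{E_i}\Big(\frac1{T^*}-\frac1{T_i(x)}\Big)dx\\
&\ge\sum_ia_i\int_{T^*}^{T_i(E_i)}\Big(\frac1{T^*}-\frac1{t}\Big)dt ,
\end{align*}
which is Eq.~\eqref{e:temp}.

For R5 we use two classical facts (see, e.g., Ref.~\cite{PHT}). First, Eq.~\eqref{e:kin} shows that an isolated kinetic body has mean kinetic energy $a_iT_i$. Given $E_1,\dots,E_n$, the bodies are independently microcanonical, so $T_i(E_i)$ is the conditional mean of $K_i/a_i$. Applied to the compound, the same fact gives $\lan K\ran=aT_G$, where $K=\sum_iK_i$ and $a=\sum_ia_i$.

Second, given all positions, the rescaled momenta are uniform on a sphere. The fractions $B_i=K_i/K$ therefore have the Dirichlet$(a_1,\dots,a_n)$ law and are independent of $K$, whatever the potentials. Jensen's inequality and homogeneity now give
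\begin{align*}
\lan\Phi(T_1,\dots,T_n)\ran&\le\lan\Phi(K_1/a_1,\dots,K_n/a_n)\ran\\
&=aT_G\,\lan\Phi(B_1/a_1,\dots,B_n/a_n)\ran .
\end{align*}
For ideal gases $T_i=K_i/a_i$, so equality holds. This proves Eq.~\eqref{e:ideal}. For $n=2$, the variable $a(B_1/a_1-B_2/a_2)$ has mean zero and variance $a^2/[a_1a_2(a+1)]<1/a_1+1/a_2$. The Cauchy--Schwarz inequality gives Eq.~\eqref{e:diff}.

\paragraph*{Proof of R6.}
Let $k\in\{0,\dots,E\}$ be the energy of body~1 and $D_k$ the corresponding deficit. Put $\Omega_i(-1)=0$ and $D_{E+1}=\infty$, and define
\[
\alpha_k=\frac{\Omega_1(k-1)}{\Omega_1(k)},\qquad
\gamma_k=\frac{\Omega_2(E-k-1)}{\Omega_2(E-k)} .
\]
Both lie in $[0,1]$. By concavity, $\alpha_k$ is nondecreasing and $\gamma_k$ is nonincreasing. The probability of $k$ is proportional to
\[
w_k=(1-\alpha_k)(1-\gamma_k)\,e^{-D_k}.
\]
The gaps $g_k=D_{k+1}-D_k$ satisfy $e^{-g_k}=\gamma_k/\alpha_{k+1}$, so they are nondecreasing.

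Let $k_-\le k_+$ be the smallest and the largest zero of $D_k$. For $k\ge k_+$ we have $g_k>0$, and
\begin{equation}\label{e:cells}
w_k=c_k\int_{D_k}^{D_{k+1}}\!e^{-x}dx,\quad
c_k=\frac{(1-\alpha_k)(1-\gamma_k)}{1-\gamma_k/\alpha_{k+1}} .
\end{equation}
On $0\le\gamma<\alpha\le1$, the function $(1-\gamma)/(1-\gamma/\alpha)$ is nondecreasing in $\gamma$ and nonincreasing in $\alpha$. Hence $c_k$ is nonincreasing for $k\ge k_+$.

Equation~\eqref{e:cells} thus spreads the weights into a density of the form $e^{-x}$ times a nonincreasing function. As in R1, the terms with $k\ge k_+$ and $D_k\ge d$ carry at most a fraction $e^{-d}$ of $\sum_{k\ge k_+}w_k$. Exchanging the two bodies gives the same statement for $k\le k_-$. Adding the two bounds yields $P(D\ge d)\le2e^{-d}$.

For the mean, it suffices to show that
\begin{equation}\label{e:half}
\sum_{k\ge k_+}w_k(1-D_k)\ge\tfrac12w_{k_+}.
\end{equation}
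Indeed, adding the mirror image of this inequality counts at most the single term $k_-=k_+$ twice, and any omitted terms have $D_k=0$. This gives $\sum_kw_k(1-D_k)\ge0$, that is, $\lan D\ran\le1$.

Equation~\eqref{e:half} is linear in the nonnegative, nonincreasing sequence $c_k$. We may therefore assume that $c_k=1$ for $k_+\le k\le l$ and $c_k=0$ beyond. Put $X=D_{l+1}$ and $g=g_{k_+}$. Let $\mu(g)=1-g/(e^g-1)$ be the mean of a unit exponential conditioned on $[0,g]$. This function is increasing and satisfies $\mu(g)\le g$. Writing $1-D_k=(1-x)+(x-D_k)$ under the integral in Eq.~\eqref{e:cells}, and using $g_k\ge g$, we get
\[
\sum_{k=k_+}^lw_k(1-D_k)\ge Xe^{-X}+\mu(g)(1-e^{-X})\ge\mu(g),
\]
because $X\ge g\ge\mu(g)$. Infinite values of $X$ or $g$ are understood as limits. Finally, $\mu(g)\ge(1-e^{-g})/2=w_{k_+}/2$, since this inequality is equivalent to $\sinh g\ge g$.

\paragraph*{Consequences for the claims by FW.}
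FW's first test asks that the entropy be maximal in equilibrium. Swendsen and Wang turned it into an experiment in which two bodies start at the maximum of $S_1+S_2$, equilibrate, and are separated with a smaller entropy sum~\cite{SW}. R1--R3 show that for stable bodies the mean loss is at most $k_B$, and that no smaller constant is possible. By Jensen's inequality, the same bound holds if the entropies are evaluated at the mean final energies. R6 extends the bound on the mean loss to two-level spins and harmonic oscillators with a common level spacing, because their degeneracies, and hence the partial sums of these, are log-concave. Population inversion makes no difference to these bounds, whereas a negative Gibbs heat capacity does.

The Boltzmann entropy obeys no such bound on the class of stable bodies. Consider two particles in separate one-dimensional boxes, for which $\omega_i\propto E_i^{-1/2}$. At fixed $E$, the final mean of $\ln\omega_1+\ln\omega_2$ is finite, while its initial value diverges as $E_1^0\to0$.

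FW's second test concerns the direction of heat flow. Equation~\eqref{e:heat} has the form of the bound that Jarzynski and W\'ojcik obtained for canonically prepared bodies~\cite{JW}. Here it holds for bodies prepared at sharp energies, with their Gibbs temperatures. It implies
\begin{equation}\label{e:meanheat}
\lan Q\ran\le\frac{1}{1/T_c-1/T_h} .
\end{equation}
Although no temperature can predict the sign of every mean heat transfer~\cite{Ding}, the Gibbs temperature of stable bodies thus limits the size of a transfer with the wrong sign, by a bound that does not involve their DOS.

This does not invalidate the counterexamples of Refs.~\cite{FW,SW}. The Gibbs temperature of an inverted spin system is exponentially large in the number of spins~\cite{VR}. Equation~\eqref{e:meanheat} then leaves room for an extensive flow of heat, and a small deficit $D$ says little about the energies. For stable kinetic bodies, by contrast, R4 does convert the entropy bound into a temperature bound. At fixed $n$, each $T_i$ agrees with $T^*$ in a single realization, with high probability, up to a relative error of order $f_i^{-1/2}$. For arbitrary potentials, Eq.~\eqref{e:diff} gives the same order for the mean temperature difference.

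In summary, stable bodies of any size pass both of FW's tests with the Gibbs entropy, up to a tolerance of $(n-1)k_B$ in the mean entropy balance and in the Clausius sum. This tolerance is optimal, and the same distribution, Gamma$(n-1)$, bounds the fluctuations of both quantities.

\begin{thebibliography}{99}

\bibitem{FW}
D.~Frenkel and P.~B. Warren.
\newblock Gibbs, Boltzmann, and negative temperatures.
\newblock {\em Am. J. Phys.}, 83:163, 2015. arXiv:1403.4299.

\bibitem{DH}
J.~Dunkel and S.~Hilbert.
\newblock Consistent thermostatistics forbids negative absolute temperatures.
\newblock {\em Nature Physics}, 10:67, 2014.

\bibitem{DHreply}
J.~Dunkel and S.~Hilbert.
\newblock Reply to Frenkel and Warren [arXiv:1403.4299v1].
\newblock arXiv preprint, March 2014.

\bibitem{HHD}
S.~Hilbert, P.~H\"anggi, and J.~Dunkel.
\newblock Thermodynamic laws in isolated systems.
\newblock {\em Phys. Rev. E}, 90:062116, 2014.

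\bibitem{SW}
R.~H. Swendsen and J.-S. Wang.
\newblock Negative temperatures and the definition of entropy.
\newblock {\em Physica A}, 453:24, 2016. arXiv:1410.4619.

\bibitem{SS}
P.~Strasberg and J.~Schindler.
\newblock Comparative microscopic study of entropies and their production.
\newblock arXiv:2403.09403, 2024.

\bibitem{Ding}
M.~Ding.
\newblock Thermodynamics of finite systems with arbitrary dynamics.
\newblock arXiv:2612.40877, 2026.

\bibitem{Prekopa}
A.~Pr\'ekopa.
\newblock On logarithmic concave measures and functions.
\newblock {\em Acta Sci. Math. (Szeged)}, 34:335, 1973.

\bibitem{BM}
S.~Bobkov and M.~Madiman.
\newblock Concentration of the information in data with log-concave distributions.
\newblock {\em Ann. Probab.}, 39:1528, 2011.

\bibitem{FMW}
M.~Fradelizi, M.~Madiman, and L.~Wang.
\newblock Optimal concentration of information content for log-concave densities.
\newblock arXiv:1508.04093, 2015.

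\bibitem{KM}
B.~Klartag and V.~D. Milman.
\newblock Geometry of log-concave functions and measures.
\newblock {\em Geom. Dedicata}, 112:169, 2005.

\bibitem{Einstein}
A.~Einstein.
\newblock Theorie der Opaleszenz von homogenen Fl\"ussigkeiten und Fl\"ussigkeitsgemischen in der N\"ahe des kritischen Zustandes.
\newblock {\em Ann. Phys. (Leipzig)}, 33:1275, 1910.

\bibitem{PHT}
E.~M. Pearson, T.~Halicioglu, and W.~A. Tiller.
\newblock Laplace-transform technique for deriving thermodynamic equations from the classical microcanonical ensemble.
\newblock {\em Phys. Rev. A}, 32:3030, 1985.

\bibitem{JW}
C.~Jarzynski and D.~K. W\'ojcik.
\newblock Classical and quantum fluctuation theorems for heat exchange.
\newblock {\em Phys. Rev. Lett.}, 92:230602, 2004.

\bibitem{VR}
J.~M.~G. Vilar and J.~M. Rubi.
\newblock System-size scaling of Boltzmann and alternate Gibbs entropies.
\newblock {\em J. Chem. Phys.}, 140:201101, 2014.

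\end{thebibliography}

\end{document}
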